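# Ramsey degrees of block spaces by Ramsey's induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrinen and Navarro Flores computed the Ramsey degrees of topological Ramsey spaces made of independent sequences of finite structures, using the Abstract Nash-Williams Theorem. We prove their formula by the elementary induction that proves Ramsey's theorem. The only Ramsey-theoretic input is a pigeonhole principle for single blocks. The same argument computes the degrees without their additional hypothesis, and shows exactly when their formula holds.

## 1. Introduction

### The setting

Let $A_0,A_1,\dots$ be disjoint, nonempty, finite, linearly ordered structures in a finite relational language, with $|A_0|=1$. The associated *block space* $\mathcal R$ consists of all sequences $X=(X(0),X(1),\dots)$ in which $X(i)$ is an induced copy of $A_i$ in $A_{k_i}$, for some $k_0<k_1<\cdots$. These are the spaces with *Independent Sequences of Structures* of [4, §5.1]. (The convention that every such sequence belongs to $\mathcal R$ is implicit there and is used in [4, §7.1].)

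Identify $X$ with the union of its *blocks* $X(i)$, and order $\mathcal R$ by inclusion. The largest member is $\mathbb A=\bigcup_i A_i$. The $m$-th approximation of $X$ consists of its first $m$ blocks. Let $\hat X:\mathbb A\to X$ be the unique map carrying each $A_i$ isomorphically onto $X(i)$. A copy of $A_j$ in $X$, or an embedding $A_j\to X$, always means one lying within a single block.

The base set $\Omega$, called $\mathcal{AR}_1$ in [4], is the set of points that occur as $W(0)$ for some $W\in\mathcal R$. We ignore the trivial case $|\Omega|=1$. Then some $\hat W$ moves every block strictly forward. Iterating this map and then applying $\hat X$ gives:

> **(E)** Every $X\in\mathcal R$ contains copies of every $A_j$ in arbitrarily late blocks.

In particular, $\Omega$ consists of all points isomorphic to $A_0$, so embeddings preserve and reflect membership in $\Omega$.

Write $[X]^n$ for the set of $n$-element subsets of $X\cap\Omega$. The *Ramsey degree* $t(\mathcal R,n)$ is the least $t$ such that every finite colouring of $[\Omega]^n$ takes at most $t$ values on $[X]^n$ for some $X\in\mathcal R$. It is $\infty$ if no such $t$ exists.

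A *piece* is a nonempty subset of some $A_j\cap\Omega$. Every finite subset of $\Omega$ splits into a sequence of pieces, namely its nonempty intersections with $A_0,A_1,\dots$, in that order. Two sets are *isomorphic* if these sequences have the same length and are termwise isomorphic. Let $\mathbf k(j)$ be the number of isomorphism classes of $j$-element pieces.

The additional hypothesis ISS$^+$ of [4] has two clauses. Clause (b) will not be needed. Clause (a) says that isomorphic sets occupy corresponding positions in two approximations:

> **(a$_n$)** There is $X\in\mathcal R$ such that, for all isomorphic $u,v\in[X]^n$, there are $V,W\in\mathcal R$ and $w\in[\Omega]^n$ with $u=\hat V(w)$ and $v=\hat W(w)$.

The wording in [4] allows $u$ and $v$ to be replaced first by isomorphic sets. Taken literally, that makes the clause vacuous and the theorem below false. Section 3 gives a counterexample and proves that (a$_n$) is *necessary* for the conclusion. Our reading therefore covers every case in which the conclusion is true.

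**Theorem A** (Dobrinen and Navarro Flores [4, §5.1]). *If a block space $\mathcal R$ is a topological Ramsey space and satisfies* (a$_n$), *then*

$$t(\mathcal R,n)=\sum_{q=1}^n\ \sum_{\substack{j_1+\dots+j_q=n\\ j_1,\dots,j_q\ge1}}\ \prod_{i=1}^q\mathbf k(j_i).\tag{1}$$

The only fact about topological Ramsey spaces that we use is immediate from their definition [9]. Given a finite partition of $\mathcal R$ into open sets and $X\in\mathcal R$, there is $B\subseteq X$ in $\mathcal R$ such that all members of $\mathcal R$ below $B$ lie in one part. Any set whose membership depends only on the $m$-th approximation, for a fixed $m$, is open.

### Previous work

Laflamme [7] proved that his weakly Ramsey ultrafilter $\mathcal U_1$ has degrees $2^{n-1}$, and stated the value $(k+1)^{n-1}$ for his ultrafilters $\mathcal U_k$. Dobrinen, Mijares and Trujillo [3] computed degrees for spaces built from Fraïssé classes. Theorem A is the general formula, and the proof in [4] is the only argument for it that I know. All references to [4] are to the arXiv version.

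That proof chooses $m$ so that an $m$-th approximation contains every isomorphism class of $n$-sets. It then applies the Abstract Nash-Williams Theorem to make the colour of a set depend only on its position in an $m$-th approximation. Finally, it appeals to clause (a) to pass from positions to isomorphism classes. This last step needs further argument, because the clause does not specify the length of the approximations or place them inside the homogeneous set.

### What is new

We use only the following pigeonhole principle.

> **(P)** For every $j$, every finite colouring of the copies of $A_j$, and every $X\in\mathcal R$, there is $Y\subseteq X$ in $\mathcal R$ in which all copies of $A_j$ have the same colour.

Let $\sim$ be the smallest equivalence relation on pieces such that

$$u\sim f(u)\quad\text{whenever } u\subseteq A_j\text{ and } f:A_j\to A_i\text{ is an embedding.}$$

The *type* of a finite subset of $\Omega$ is the sequence of $\sim$-classes of its pieces. Let $\kappa(j)$ be the number of $\sim$-classes of $j$-element pieces. Note that $\kappa(1)=1$.

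**Theorem B.** *If a block space $\mathcal R$ satisfies* (P), *then $t(\mathcal R,n)$ is the number of types of $n$-sets. That is, with the value $\infty$ allowed,*

$$t(\mathcal R,n)=\sum_{q=1}^n\ \sum_{\substack{j_1+\dots+j_q=n\\ j_1,\dots,j_q\ge1}}\ \prod_{i=1}^q\kappa(j_i).\tag{2}$$

Theorem A follows in a few lines. The proof of Theorem B is the classical end-homogeneous induction of Ramsey [8] and Erdős and Rado [6], with the last piece of a set in place of its last point. A one-line identity shows that limiting colours respect $\sim$. There is then no need for a Nash-Williams theorem, a uniform length $m$, or a comparison of positions in approximations.

This also shortens the applications. For concrete spaces, the earlier route goes through Todorcevic's axioms A.1–A.4 and the Abstract Ellentuck Theorem [9]. Ours needs only the finite Ramsey theorem for the blocks (Section 4).

Section 2 contains the whole proof of Theorems A and B. The later sections are complements. The independent results of [4] on pseudointersection numbers are not considered here.

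## 2. The proof

**Proposition 1.** *Assume* (P), *and suppose that $\kappa(1),\dots,\kappa(n)$ are finite. For every finite colouring $c$ of $[\Omega]^{\le n}$ and every $X\in\mathcal R$, there is $Y\subseteq X$ in $\mathcal R$ such that the colour of a set in $[Y]^{\le n}$ depends only on its type.*

*Proof.* We use induction on $n$. The case $n=0$ is trivial.

*Stabilize.* Consider the countably many pairs $(s,u)$ in which $s\subseteq\Omega$, $u$ is a piece, and $|s|+|u|\le n$. If $u\subseteq A_j$, such a pair colours each copy $e(A_j)$ by $c(s\cup e(u))$. Apply (P) to these colourings one after another. This gives $X\supseteq X_0\supseteq X_1\supseteq\cdots$ and colours $c_s(u)$ such that, for each pair and all large $k$,

$$c(s\cup e(u))=c_s(u)\quad\text{for every embedding } e:A_j\to X_k.\tag{3}$$

Given an embedding $f:A_j\to A_i$, choose $e:A_i\to X_k$ with $k$ large. Then

$$c_s(u)=c\bigl(s\cup e(f(u))\bigr)=c_s(f(u)).$$

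So each function $c_s$ is constant on $\sim$-classes.

*Diagonalize.* Build $Z\subseteq X$ one block at a time. At stage $i$, take $k$ so large that (3) holds for the finitely many pairs with $s\subseteq Z(0)\cup\dots\cup Z(i-1)$ and $u\subseteq A_i$. By (E), we can choose a copy $Z(i)=e(A_i)$ in $X_k$ beyond the blocks already used. Every piece $v\subseteq Z(i)$ equals $e(u)$ for some piece $u\subseteq A_i$, and $u\sim v$. Hence

$$c(s\cup v)=c_s(v)\tag{4}$$

whenever $v$ is the last piece of a set in $[Z]^{\le n}$ and $s$ is the rest of that set.

*Induct.* There are finitely many colours and finitely many relevant $\sim$-classes, so $s\mapsto c_s$ is a finite colouring of $[\Omega]^{\le n-1}$. By the induction hypothesis, there is $Y\subseteq Z$ on which $c_s$ depends only on the type of $s$. The type of $s\cup v$ determines the type of $s$ and the class of $v$. By (4), it therefore determines $c(s\cup v)$ on $Y$. ∎

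**Proof of Theorem B.** Take any pieces $u_1\subseteq A_{i_1},\dots,u_q\subseteq A_{i_q}$ and any $X\in\mathcal R$. By (E), we can embed $A_{i_1},\dots,A_{i_q}$ into successively later blocks of $X$. Thus every finite sequence of $\sim$-classes occurs as a type in every $X$. In particular, the right side of (2) is the number $T$ of types of $n$-sets.

Given finitely many types, assign them distinct colours and extend this to a finite colouring of $[\Omega]^n$. All these colours occur in every $X$, so $t(\mathcal R,n)\ge T$. If $T$ is finite, then so are $\kappa(1),\dots,\kappa(n)$, since $\kappa(1)=1$. Proposition 1, with the smaller sets coloured arbitrarily, then gives $t(\mathcal R,n)\le T$. ∎

**Proof of Theorem A.** We first check (P). Given a finite colouring of the copies of $A_j$, partition the members $Z$ of $\mathcal R$ according to the colour of $Z(j)$. The parts are open, so below any $X$ there is $B$ such that $Z(j)$ has the same colour for all $Z\subseteq B$. By (E), every copy of $A_j$ in $B$ beyond its first $j$ blocks is such a $Z(j)$. Again by (E), some $Y\subseteq B$ avoids those $j$ blocks. This $Y$ witnesses (P).

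Sets of the same type are isomorphic. Conversely, let $u,v\in[\Omega]^n$ be isomorphic, and let $X$ witness (a$_n$). Then $\hat X(u)=\hat V(w)$ and $\hat X(v)=\hat W(w)$ for some $V,W,w$. The maps $\hat X,\hat V,\hat W$ preserve types, so $u$ and $v$ have the same type.

By Theorem B, $t(\mathcal R,n)$ is therefore the number of isomorphism classes of $n$-sets, which is the right side of (1). ∎

## 3. The hypothesis cannot be weakened

**Proposition 2.** *For a block space satisfying* (P), *formula* (1) *holds if and only if* (a$_n$) *holds.*

*Proof.* Sufficiency was just proved. Suppose that (1) holds. Types refine isomorphism classes, and by Theorem B the two partitions of $[\Omega]^n$ have the same finite number of parts. They therefore coincide.

Choose a representative of each type. Colour an $n$-set blue if it equals $\hat V(w)$ for some representative $w$ and some $V\in\mathcal R$, and red otherwise. Take $Y$ as in Proposition 1. Each type has a blue member $\hat Y(w)$ in $Y$, so all of $[Y]^n$ is blue. Isomorphic members of $[Y]^n$ have the same type, so they are images of the same representative. Thus $Y$ witnesses (a$_n$). ∎

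As printed in [4], clause (a) asks only for approximations $a,b$ of equal length and sets $s\subseteq a$, $t\subseteq b$ such that $s\cong u$, $t\cong v$, and the isomorphism $a\to b$ sends $s$ to $t$. One can always take $a=b$ and $s=t=u$.

Clause (b) asks for an $m$ such that every $m$-th approximation contains every isomorphism class of $n$-sets. This is also automatic, since there are finitely many classes and all $m$-th approximations are isomorphic. The following example therefore shows that the literal wording is insufficient.

**Example.** Let $A_i$ be a copy of $\{(a,b):0\le a<b\le i+1\}$, ordered lexicographically. Give it three binary relations between $(a,b)$ and $(c,d)$, namely $a=c$, $b=d$ and $b=c$.

The first two relations force an embedding of blocks to have the form $(a,b)\mapsto(g(a),h(b))$. The third forces $g=h$ wherever both are defined. Hence the embeddings $A_i\to A_m$ are exactly those induced by increasing maps $\{0,\dots,i+1\}\to\{0,\dots,m+1\}$.

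The block space $\mathcal R_1$ whose blocks are linear orders of sizes $1,2,3,\dots$ is a topological Ramsey space [5]. Our space is isomorphic to the basic open subset of $\mathcal R_1$ consisting of the members that retain the first block. It is therefore also a topological Ramsey space.

Two points of a block either share an entry, in one of three ways, or share none. So $\mathbf k(2)=4$, and (1) predicts $t(\mathcal R,2)=5$. However, two pairs with no common entry can be separated, crossing or nested, and embeddings preserve this distinction. Thus $\kappa(2)=6$ and $t(\mathcal R,2)=7$.

## 4. Ultrafilters and applications

**Generic ultrafilters.** Assume (P). Let $G$ be generic for $(\mathcal R,\subseteq^*)$, and let $\mathcal U$ be generated by the sets $X\cap\Omega$ with $X\in G$. By (E), one can diagonalize through any countable decreasing sequence. So the forcing is $\sigma$-closed and adds no colourings of $[\Omega]^n$.

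When (2) is finite, the sets $Y$ supplied by Proposition 1 for a given colouring are dense, so one of them lies in $G$. For $n=1$, this shows that $\mathcal U$ is an ultrafilter. On the other hand, every member of $\mathcal U$ contains all types, by (E). Hence $\mathcal U$ has exactly the Ramsey degrees (2).

**Checking (P) directly.** Suppose that each $A_i$ embeds in $A_{i+1}$. Suppose also that for all $j\le i$ there is $m$ such that every $2$-colouring of the copies of $A_j$ in $A_m$ is constant within some copy of $A_i$.

Given a $2$-colouring and $X$, we find such monochromatic copies of $A_i$ in arbitrarily late blocks of $X$, for every $i\ge j$. One colour occurs for infinitely many $i$. Choose copies of that colour in successively later blocks and shrink them to copies of $A_0,A_1,\dots$. This proves (P) for two colours, and iteration gives the general case.

**Checking $\kappa=\mathbf k$ directly.** Amalgamation suffices. If isomorphic pieces $u\subseteq A_i$ and $v\subseteq A_j$ have the same image under embeddings of $A_i$ and $A_j$ into a common block, then $u\sim v$.

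These observations apply to the spaces built from Fraïssé classes with the Ramsey property, and coordinatewise to their finite products. They give the values in [4, §5.2]:

- **Laflamme's $\mathcal U_k$.** Blocks are the sets of leaves of finite ordered trees of height $k$. The type of an $n$-set records, for each of its $n-1$ consecutive pairs, either one of $k$ splitting levels or a change of block. The degree is $(k+1)^{n-1}$.
- **The hypercube space $\mathcal H^d$.** A pair within a block is described by a nonzero vector in $\{-1,0,1\}^d$, up to sign. The degree for pairs is $1+(3^d-1)/2$.
- **The Baumgartner–Taylor ultrafilters.** Blocks are ordered graphs omitting a fixed clique of size at least three. A pair is an edge, a non-edge within a block, or split between blocks. The degree for pairs is $3$.

## 5. A remark on $\mathcal P(\omega^k)/\mathrm{Fin}^{\otimes k}$

The ultrafilter $\mathcal G_k$ added by this $\sigma$-closed forcing is treated separately in [4, §6]. Its degrees also need no Ramsey space theory. The following argument is essentially that of Boyland, Gasarch, Hurtig and Rust [2] for the ordinal $\omega^k$, which builds on [1]. I include it because it corrects the value stated in [4].

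A *pattern* is an isomorphism class of rooted trees with $n$ leaves, all at depth $k$, equipped with a linear order of the nodes in which parents precede children. We show that **the Ramsey degree of $\mathcal G_k$ for $n$-sets is the number of patterns.**

Call a nonempty subtree of $\omega^{\le k}$ *full* if every node of length less than $k$ has infinitely many children. A set is $\mathrm{Fin}^{\otimes k}$-positive exactly when it contains the leaves of a full tree. An $n$-set *realizes* a pattern if the non-root nodes of the tree it generates have distinct last entries, and ordering them by those entries gives that pattern.

Every full tree realizes every pattern: choose the nodes in the prescribed order, each with a larger last entry than those before. This gives the lower bound.

For the upper bound, identify a given full tree with the tree of strictly increasing sequences of length at most $k$. By Ramsey's theorem, there is an infinite $H$ such that the colour of an $n$-set of leaves with entries in $H$ depends only on the relative order of those entries. List the non-root nodes of $\omega^{\le k}$ with parents before children, and label them with successive elements of $H$. The label sequences form a full subtree in which every $n$-set of leaves realizes a pattern, and the pattern determines its colour. Genericity gives the upper bound.

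For $n=2$, the two branches end in disjoint chains of a common length $j\in\{1,\dots,k\}$. Counting their interleavings up to interchange gives

$$t(\mathcal G_k,2)=\frac12\sum_{j=1}^k\binom{2j}{j}.$$

For $k=2,3,4$ this equals $4,14,49$, whereas the formula $\sum_{i<k}3^i$ in the arXiv version of [4] gives $4,13,40$.
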